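\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Ser}{\mathsf{S}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\Ls}{(\!(s^{-1})\!)}

\title[Twisted Yangians of Kac-Moody algebras]{The Poincar\'e-Birkhoff-Witt Theorem for twisted Yangians of Kac-Moody algebras}
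\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the PBW property for the quasi-split twisted Yangians, in the Drinfeld presentation, of all symmetrizable Kac-Moody algebras with $\min\{|a_{ij}|,|a_{ji}|\}\le 1$ for $i\ne j$. This covers every affine type other than $A_1^{(1)}$ and every simply laced type. In the split simply laced case we also construct a vertex representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Twisted Yangians come from the theory of integrable systems with a boundary. Olshanski \cite{Ol} introduced the first examples by means of the reflection equation. Presentations by Drinfeld currents were found only recently, by Lu, Wang and Zhang for split symmetric pairs \cite{LWZ1,LWZ2} and by Lu and Zhang for quasi-split pairs \cite{LZ}. These presentations depend only on a Cartan matrix and a diagram involution $\tau$, so they attach an algebra $Y^\imath(\mfg)$ to a Kac-Moody algebra $\mfg$ as well. Algebras of this kind, for general quivers with involution, occur in the study of Coulomb branches \cite{SSX,Wa}, and an affine example is studied in \cite{Ue}.

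The basic question about $Y^\imath(\mfg)$ is whether it has the expected size, that is, whether it has the Poincar\'e-Birkhoff-Witt property. In finite type this was proved in \cite{LWZ1,LWZ2,LZ,LWW}. Beyond finite type we know of two cases. For type $A_{n-1}^{(1)}$ and $\tau=\mathrm{id}$, Ueda \cite{Ue} defined a twisted affine Yangian by a finite presentation, determined its classical limit and embedded it in a completed affine Yangian. When $\tau$ exchanges two copies of a diagram, $Y^\imath(\mfg)$ is an ordinary Yangian, and the PBW property is known in simply laced affine type \cite{Gu,GRW,YZ}.

The main goal of this paper is to settle the question for every $\tau$ and every symmetrizable Cartan matrix with $\min\{|a_{ij}|,|a_{ji}|\}\le1$ for $i\neq j$. This is the condition under which Kac-Moody Yangians are defined in \cite{GRW}. It admits all untwisted and twisted affine types except $A_1^{(1)}$, and all simply laced indefinite types. Let $U(\mfs)$ be the classical limit of the Yangian of $\mfg$. Theorem \ref{T:PBW} states that
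\[
\gr Y^\imath(\mfg)\cong U(\mfs^\omega)
\]
for an explicit involution $\omega$ of $\mfs$, and that the $\C[\hbar]$-form of $Y^\imath(\mfg)$ is free. A second goal is to realize split twisted Yangians by vertex operators (Theorem \ref{T:vertex}). We do not treat shifted algebras or coideal structures.

The paper is organized as follows. Section \ref{S:def} contains the definitions. In Section \ref{S:serre} we show that the quadratic relations force the Serre elements to be killed by a certain derivation (Lemma \ref{L:serre}). This handles the inhomogeneous Serre relations at fixed points of $\tau$, for all values of $a_{ij}$ at once. It also gives the triangular decomposition of the Yangian $Y_\hbar(\mfg)$.

In Section \ref{S:corr} we prove that $Y_\hbar(\mfg)$ has no $\hbar$-torsion, by showing that classical correlation functions separate points and can all be quantized. The description of correlation functions by wheel conditions is due to Feigin and Odesskii and to Enriquez \cite{En}, and the filtration by partitions that we use is that of Feigin and Stoyanovsky \cite{FS}. Tensor powers of level one vertex representations were used to prove linear independence in \cite{Ge} for principal subspaces and in \cite{GRW} for affine Yangians. The polynomials \eqref{lift} play that role here, including in the types that are not simply laced.

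In Section \ref{S:Phi} we construct a homomorphism $\Phi$ from the twisted Yangian to $Y_\hbar(\mfg)\Ls$. Its formula is a rational counterpart of currents which appear in \cite{FJMV} and in the work of Appel, Li, Prze\'zdziecki and Vlaar on quantum loop symmetric pairs \cite{ALPV}. The parameter $s$ is used as in the deformed Drinfeld coproduct \cite{GTW}. The PBW Theorem follows in Section \ref{S:PBW}, and Section \ref{S:vertex} contains the vertex representation.

\section{The twisted Yangian of $\mfg$}\label{S:def}

Let $\mfg$ be the Kac-Moody algebra of a generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with $I$ finite. Fix positive integers $d_i$ such that $d_{ij}=\frac12 d_ia_{ij}$ is symmetric. We assume throughout that
\begin{equation}\label{A}
\min\{|a_{ij}|,|a_{ji}|\}\le 1\qquad\text{for all } i\ne j.
\end{equation}
Let $\tau$ be an involution of $I$, possibly the identity, with $a_{\tau i,\tau j}=a_{ij}$ and $d_{\tau i}=d_i$. By \eqref{A}, $a_{i,\tau i}\in\{2,0,-1\}$.

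For a series in variables $z,w,\dots$, the symbol $\oint$ extracts the coefficient of $z^{-1}w^{-1}\cdots$. We write $A\doteq B$ if $\oint FA=\oint FB$ for every polynomial $F$, which we call a \emph{test function}. The variable $u$ is never integrated, and rational functions of $u$ are expanded at $u=\infty$. Set
\[
g_{ij}(u)=\frac{u+\hbar d_{ij}}{u-\hbar d_{ij}},\qquad
\Ser(y_i,y_j)=\sum_{\pi\in \mathfrak S_m}[y_i(z_{\pi(1)}),\cdots[y_i(z_{\pi(m)}),y_j(w)]\cdots].
\]
Here and below $m=1-a_{ij}$ whenever $i\ne j$ are given. We also write $\{a,b\}=ab+ba$.

\subsection{Definition of the Yangian}

\begin{definition}
The Yangian $Y_\hbar(\mfg)$ is the $\C[\hbar]$-algebra with generators $x^\pm_{ir},\xi_{ir}$ $(i\in I,\ r\ge0)$ and the following relations, in which $x_i^\pm(z)=\sum_r x^\pm_{ir}z^{-r-1}$ and $\xi_i(u)=1+\hbar\sum_r\xi_{ir}u^{-r-1}$:
\begin{gather}
[\xi_{ir},\xi_{jp}]=0,\qquad [x^+_{ir},x^-_{jp}]=\delta_{ij}\xi_{i,r+p},\label{Y1}\\
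\xi_i(u)x_j^\pm(w)\doteq g_{ij}(u-w)^{\pm1}x_j^\pm(w)\xi_i(u),\label{Y2}\\
(z-w\mp\hbar d_{ij})x_i^\pm(z)x_j^\pm(w)\doteq(z-w\pm\hbar d_{ij})x_j^\pm(w)x_i^\pm(z),\label{Y3}\\
\Ser(x_i^\pm,x_j^\pm)\doteq0\qquad(i\ne j).\label{Y4}
\end{gather}
\end{definition}

The difference of the two sides of \eqref{Y2} is divisible by $\hbar$ in the free algebra, and the relation is understood to be divided by $\hbar$. The same convention applies to \eqref{T2} below. Clearing the denominator in \eqref{Y2} gives the usual relations, as in \cite[\S2]{GRW}.

\subsection{Definition of the twisted Yangian}

\begin{definition}\label{D:tw}
The twisted Yangian $Y^\imath_\hbar(\mfg)$ is the $\C[\hbar]$-algebra with generators $b_{ir},h_{ir}$ $(i\in I,\ r\ge0)$ and the following relations, in which $b_i(z)=\sum_rb_{ir}z^{-r-1}$ and $h_i(u)=1+\hbar\sum_rh_{ir}u^{-r-1}$:
\begin{gather}
[h_{ir},h_{jp}]=0,\qquad h_{\tau i,r}=(-1)^{r+1}h_{ir},\label{T1}\\
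h_i(u)b_j(w)\doteq g_{ij}(u-w)\,g_{\tau i,j}(-u-w)\,b_j(w)h_i(u),\label{T2}\\
[b_{i,r+1},b_{jp}]-[b_{ir},b_{j,p+1}]=\hbar d_{ij}\{b_{ir},b_{jp}\}-2\delta_{\tau i,j}(-1)^rh_{j,r+p+1},\label{T3}\\
[b_{ir},b_{jp}]=\delta_{\tau i,j}(-1)^rh_{j,r+p}\qquad\text{if }a_{ij}=0,\label{T4}
\end{gather}
and, when $a_{ij}=-n<0$,
\begin{align}
&\Ser(b_i,b_j)\doteq0&&\text{if }\tau i\notin\{i,j\},\label{T5}\\
&\textstyle\prod_{k=0}^n\big(\ad b_{i0}-(n-2k)\sqrt{-d_i}\,\big)(b_{j0})=0&&\text{if }\tau i=i,\label{T6}\\
&[b_{i0},[b_{i0},b_{j0}]]=4d_i\,b_{i0}&&\text{if }\tau i=j.\label{T7}
\end{align}
\end{definition}

\begin{remark}
For $\tau=\mathrm{id}$ and finite type, this is the presentation of \cite[Thm.~C]{LWZ2}, whose generators are $h_{ir}/d_i$ and $b_{ir}/\sqrt{d_i}$. For general $\tau$ these are the relations of \cite{LZ,LWW}, with the inhomogeneous Serre relations \eqref{T6} and \eqref{T7} imposed in degree zero only. In finite type this gives the same algebra, as one sees by comparing Theorem \ref{T:PBW} with the PBW bases found there.
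\end{remark}

Both algebras are $\Z_{\ge0}$-graded, with $\hbar$ in degree $1$ and the generators of index $r$ in degree $r$. Hence $Y^\imath(\mfg)=Y^\imath_\hbar(\mfg)/(\hbar-1)$ is a filtered algebra.

\subsection{The classical limit}

At $\hbar=0$ all the relations are of Lie type. They therefore define graded Lie algebras $\mfs$ and $\mfk$ with
\[
Y_\hbar(\mfg)/(\hbar)=U(\mfs),\qquad Y^\imath_\hbar(\mfg)/(\hbar)=U(\mfk).
\]
We denote the generators of $\mfs$ by $X^\pm_{ir},\Xi_{ir}$. In finite type $\mfs=\mfg[t]$. In untwisted affine type $\mfs$ is the universal central extension of $[\mfg,\mfg][t]$: see \cite[\S4]{GRW}, which is based on \cite{MRY}. The assignment
\[
\omega:\ X^\pm_{ir}\mapsto(-1)^{r+1}X^\mp_{\tau i,r},\qquad \Xi_{ir}\mapsto(-1)^{r+1}\Xi_{\tau i,r}
\]
preserves the relations and defines an involution of $\mfs$. We write $\mfs^\omega$ for its fixed point subalgebra.

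\section{Serre elements and the triangular decomposition}\label{S:serre}

\begin{lemma}\label{L:serre}
Let $e_0,e_1,y_0,y_1$ be elements of a $\C[\hbar]$-algebra, and let $t\in\C\hbar$, $\nu\in\C$, $n\in\Z_{\ge0}$. Put $\theta=[e_0,e_1]+te_0^2$ and assume that
\[
[\theta,e_0]=-4\nu^2e_1,\qquad[\theta,y_0]=2n\nu^2y_1,\qquad[e_1,y_0]-[e_0,y_1]=-\tfrac{nt}2\{e_0,y_0\}.
\]
Let $\chi(x)=\prod_{k=0}^n(x-(n-2k)\nu)$. Then $\chi(\ad e_0)(y_0)$ is killed by every derivation $D$ with $De_0=e_1$ and $Dy_0=-(n+1)y_1$.
\end{lemma}

\begin{proof}
Regard $\nu$ as a variable for a moment. The polynomial $\chi$ is even in $\nu$, and so are
\[
\chi_1=\sum_{l\text{ odd}}\frac{(2\nu)^{l-1}}{l!}\chi^{(l)},\qquad
\chi_2=\sum_{l\ge2\text{ even}}\frac{(2\nu)^{l-2}}{l!}\chi^{(l)}.
\]
Comparing roots gives $(x-n\nu)\chi(x+2\nu)=(x+(n+2)\nu)\chi(x)$. Equivalently, $(x-n\nu)(\chi_1+2\nu\chi_2)=(n+1)\chi$. The even and odd parts in $\nu$ of this identity are
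\begin{equation}\label{chi}
x\chi_1-2n\nu^2\chi_2=(n+1)\chi,\qquad 2x\chi_2=n\chi_1.
\end{equation}
Now let $x=\ad e_0$. By the Leibniz rule,
\[
D(\chi(x)y_0)=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}\chi^{(l)}(x)[x^{l-1}e_1,y_0]-(n+1)\chi(x)y_1 .
\]
Since $x^2e_1=[e_0,\theta]=4\nu^2e_1$, the sum over $l$ equals $\chi_1(x)[e_1,y_0]-\chi_2(x)[xe_1,y_0]$. Put $y'=\{e_0,y_0\}$. The hypotheses give $[e_1,y_0]=xy_1-\frac{nt}2y'$ and $[xe_1,y_0]=2n\nu^2y_1-txy'$. Therefore
\[
D(\chi(x)y_0)=\big(x\chi_1-2n\nu^2\chi_2-(n+1)\chi\big)y_1+t\big(x\chi_2-\tfrac n2\chi_1\big)y',
\]
which is zero by \eqref{chi}.
\end{proof}

For $i\in I$ and a polynomial $f$, define a $\C[\hbar]$-linear derivation $D_{i,f}$ by
\[
D_{i,f}(\xi_{jr})=0,\qquad D_{i,f}\,x_j^\pm(z)\doteq\pm\delta_{ij}f(z)x_j^\pm(z).
\]
It preserves each of the families of relations \eqref{Y1}--\eqref{Y4} separately.

Let $Y^\pm$ be the $\C[\hbar]$-algebra with generators $x^\pm_{ir}$ and relations \eqref{Y3}, \eqref{Y4}, and let $Y^0=\C[\hbar][\xi_{ir}]$ be a polynomial ring. Write $Y^\pm/(\hbar)=U(\mfs^\pm)$. The next statement is the analogue for Yangians of a theorem of Hernandez \cite{He}.

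\begin{proposition}\label{P:tri}
Multiplication $Y^-\otimes Y^0\otimes Y^+\to Y_\hbar(\mfg)$ is an isomorphism of $\C[\hbar]$-modules. In particular $\mfs=\mfs^-\oplus\mfs^0\oplus\mfs^+$, where $\mfs^0$ has basis $\{\Xi_{ir}\}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Impose only \eqref{Y1} and \eqref{Y2}. Read them as rules that move the $x^-$ to the left, move the $x^+$ to the right and sort the $\xi$. The overlaps may be checked after inverting $\hbar$. Those containing two or three letters $\xi$ resolve because the scalar factors in \eqref{Y2} commute. The two reductions of $\oint F(z,w)x_j^+(z)\xi_i(u)x_k^-(w)$ both give
\[
\oint\frac{F(z,w)\,x_k^-(w)\xi_i(u)x_j^+(z)}{g_{ij}(u-z)g_{ik}(u-w)}+\frac{\delta_{jk}}\hbar\,\xi_i(u)\oint\frac{F(z,z)\,\xi_j(z)}{g_{ij}(u-z)}.
\]
By the diamond lemma \cite{Be}, this algebra has a triangular decomposition whose outer factors are free algebras.

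The decomposition passes to the quotient by a set $\mathcal R$ of relators in the $x^+$, provided that $Y^0\mathcal R=\mathcal RY^0$ and $\mathcal R$ commutes with all $x^-_{kr}$. Indeed, the ideal generated by $\mathcal R$ is then the tensor product of the first two factors with the ideal that $\mathcal R$ generates in the third. The first condition holds for \eqref{Y3} and \eqref{Y4}, since moving $\xi_k(u)$ across a relator only changes the test function. We now check the second. Relators in the $x^-$ are then handled by the anti-automorphism which exchanges $x^+_{ir}$ with $x^-_{ir}$ and fixes $\xi_{ir}$.

\emph{Step 2.} The bracket of a relator \eqref{Y3} with $x^-_{kr}$ replaces one current $x_k^+(z)$ by $z^r(\xi_k(z)-1)/\hbar$. The result vanishes by \eqref{Y2}. So we may impose \eqref{Y3} for both signs.

\emph{Step 3.} Let $\sigma=(\ad x_{i0}^+)^m(x_{j0}^+)$. The usual $\mathfrak{sl}_2$ computation shows that $\sigma$ commutes with every $x^-_{k0}$. Lemma \ref{L:serre}, with $\nu=0$, $t=\hbar d_i$, $e_r=x_{ir}^+$ and $y_r=x_{jr}^+$, shows that $D=D_{i,z}-mD_{j,z}$ kills $\sigma$. For $k\in\{i,j\}$, $Dx^-_{kr}$ is a nonzero multiple of $x^-_{k,r+1}$. Hence $\sigma$ commutes with all $x^-_{kr}$, the case $k\notin\{i,j\}$ being trivial. The centralizer of the $x_{kr}^-$ is stable under the $D_{i,f}$ and $D_{j,f}$. These multiply the test function of a Serre relator by $f(z_1)+\dots+f(z_m)$ and by $f(w)$. Since power sums generate the symmetric polynomials, all relators \eqref{Y4} lie in the centralizer.
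\end{proof}

\section{Correlation functions}\label{S:corr}

Fix a weight $\beta=\sum n_i\alpha_i$ with $n_i\ge0$, and a total order on $I$. Let $S$ be a set with $n_i$ elements of \emph{colour} $i$ for each $i$, and let $G$ be its group of colour preserving permutations. Attach a variable $z_k$ to each $k\in S$. If $k\ne l$ have colours $i,j$, we write $d_{kl}=d_{ij}$ and
\[
\ell_{kl}=z_k-z_l-\hbar d_{kl}.
\]
We call $k,l$ \emph{linked} if $a_{ij}<0$. In that case we set $\varepsilon_{kl}=1$ if $i<j$ and $\varepsilon_{kl}=-1$ otherwise.

For an ordering $o$ of $S$, let $x_o$ be the product, taken in that order, of the currents $x^+_i(z_k)$, where $i$ is the colour of $k$. The weight space $Y^+_\beta$ is spanned by the elements $\oint Fx_o$.

\subsection{Wheel conditions}

Let $a_{ij}<0$, let $k_1,\dots,k_m\in S$ be distinct elements of colour $i$, and let $l$ have colour $j$. The corresponding \emph{wheel} is the linear subspace
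\begin{equation}\label{wheel}
\ell_{k_1k_2}=\dots=\ell_{k_{m-1}k_m}=\ell_{k_ml}=\ell_{lk_1}=0 .
\end{equation}
These $m+1$ linear forms have sum zero. Let $W_\hbar$ be the space of $G$-invariant elements of $\C[\hbar][z_k^{\pm1}]_{k\in S}$ which vanish on all wheels. Define $W_0\subset\C[z_k^{\pm1}]_{k\in S}$ in the same way with $\hbar=0$.

Let $\Omega_o=\prod_{k<_ol}\eta_{kl}$, where
\[
\eta_{kl}=\begin{cases}(z_k-z_l)/\ell_{kl}&\text{if $k,l$ have the same colour,}\\ \varepsilon_{kl}/\ell_{kl}&\text{if $k,l$ are linked,}\\ 1&\text{otherwise,}\end{cases}
\]
and each $1/\ell_{kl}$ is expanded in non-negative powers of $z_l$ and $\hbar$.

\begin{proposition}\label{P:pair}
For each $P\in W_\hbar$, there is a $\C[\hbar]$-linear form $\langle P,\cdot\rangle:Y^+_\beta\to\C[\hbar]$ such that
\begin{equation}\label{pair}
\big\langle P,\textstyle\oint Fx_o\big\rangle=\oint FP\,\Omega_o .
\end{equation}
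\end{proposition}

For the proof, fix $S'=\{k_1,\dots,k_m,l\}$ as in \eqref{wheel} and put $R=\C(\hbar)[z_k]_{k\in S'}$. Let $J\subset R$ be the ideal of polynomials vanishing on the $m!$ wheels obtained by reordering $k_1,\dots,k_m$. Let $M$ be the $R$-module generated by symbols $[o]$, one for each ordering of $S'$, with the relations
\begin{equation}\label{swap}
\ell_{kk'}[\cdots kk'\cdots]=-\ell_{k'k}[\cdots k'k\cdots].
\end{equation}
The Serre expression corresponds to $\sigma=\sum_o(-1)^{e(o)}\binom m{e(o)}[o]$, where $e(o)$ is the number of elements after $l$.

\begin{lemma}\label{L:tors}
We have $J\sigma=0$ in $M$.
\end{lemma}

\begin{proof}
Set $L_o=\prod_{k<_ok'}\ell_{k'k}$. The assignment
\[
\pi([o])=\frac{L_o}{\prod_{k<_ok'}(z_{k'}-z_k)}=\prod_{k<_ok'}\Big(1+\frac{\hbar d_{kk'}}{z_k-z_{k'}}\Big)
\]
respects \eqref{swap}, so it defines an $R$-linear map from $M$ to the field of fractions of $R$.

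We first show that $\pi(\sigma)=0$. This function is an $m$-fold commutator for the shuffle product with kernel $1+\hbar d_{kk'}/(z_k-z_{k'})$. That product is commutative modulo $\hbar$, so $\pi(\sigma)$ is divisible by $\hbar^m$. The function $N=\pi(\sigma)\prod_a(z_{k_a}-z_l)$ is symmetric in the $z_{k_a}$ with at most simple poles on their diagonals, so it is a polynomial. It is homogeneous of degree $m$ in the $z_k$ and $\hbar$, hence a constant multiple of $\hbar^m$. Every $L_o$ vanishes on \eqref{wheel}, because no ordering is increasing along a cycle. Thus $N=0$.

Any ordering can be changed into $o$ by adjacent transpositions that invert each pair at most once. So $L_oM\subset R[o]$ by \eqref{swap}. As $\pi$ is injective on $R[o]$, we obtain $L_o\sigma=0$ for every $o$.

It remains to check that $J$ lies in the ideal generated by the $L_o$, locally at each maximal ideal $\mathfrak p$ of $R$. Draw an arrow $k\to k'$ when $\ell_{kk'}\in\mathfrak p$. If there is no oriented cycle, choose $o$ increasing along the arrows. Then $L_o\notin\mathfrak p$.

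Otherwise, take a simple oriented cycle. The numbers $d_{kk'}$ along it have sum zero. So the cycle passes through $l$, and the number $e$ of its other vertices satisfies $(e-1)d_i+2d_{ij}=0$. Thus $e=m$, and $\mathfrak p$ lies on a wheel. The $z_{k_a}$ are then distinct modulo $\mathfrak p$, so there are no arrows outside the cycle. Cutting the cycle at an arrow $k\to k'$ gives an ordering $o$ for which $L_o$ is $\ell_{kk'}$ times a local unit. These linear forms generate the ideal of the wheel, which contains $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pair}]
Since $P$ is $G$-invariant, \eqref{pair} defines a linear form on the weight $\beta$ part of the free algebra. We have $\ell_{kl}\eta_{kl}=-\ell_{lk}\eta_{lk}$, and both sides are polynomials. Hence the series $\Omega_o$ satisfy \eqref{swap}, and the form kills the ideal generated by \eqref{Y3}. It clearly kills the ideal generated by \eqref{Y4} when $a_{ij}=0$.

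Let $a_{ij}<0$, and insert the orderings of $S'$ at a fixed place in a fixed ordering of $S\setminus S'$. Taking $\Omega$ of the result gives an $R$-linear map from $M$ to formal series. By Lemma \ref{L:tors}, the image of $\sigma$ is killed by $J\cdot\C(\hbar)[z_k^{\pm1}]_{k\in S}$, and this ideal contains $P$.
\end{proof}

\subsection{Classical correlation functions}

\begin{proposition}\label{P:sep}
For each nonzero $y\in U(\mfs^+)_\beta$ there is $P\in W_0$ such that \eqref{pair}, with $\hbar=0$, defines a linear form on $U(\mfs^+)_\beta$ which does not vanish at $y$.
\end{proposition}

\begin{proof}
Let $\mft$ be the $\Z$-graded Lie algebra with generators $X_{ir}$ $(r\in\Z)$ and the relations of $\mfs^+$, now imposed for all integer indices.

\emph{Step 1: $U(\mfs^+)$ embeds in $U(\mft)$.} Let $M_0$ be the $\C[z_k]_{k\in S}$-module generated by the orderings of $S$, with the relations obtained by inserting \eqref{Y3} and \eqref{Y4}, at $\hbar=0$, in all positions. Then $U(\mfs^+)_\beta$ and $U(\mft)_\beta$ are the $G$-coinvariants of $M_0$ and of its localization at all the $z_k$. The coefficients of the relations depend only on differences of the variables. So for each $k$ we have $M_0\cong M'\otimes\C[z_k]$, with $M'$ a module over the ring of differences, and $z_k$ acts injectively. The claim follows since taking coinvariants is exact.

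\emph{Step 2: a module.} Let $\mft_{\ge N}$ be the part of $\mft$ of degree at least $N\ge0$, and let $v$ be the image of $1$ in $V=U(\mft)/U(\mft)\mft_{\ge N}$. By the PBW Theorem for $\mft$, we can choose $N$ so that $yv\ne0$. By induction on the length of a monomial, each vector of $V$ is killed by all elements of $\mft$ of large degree. Choose a linear form $\varphi$ on $V$, supported in a single degree, with $\varphi(yv)\neq0$. Set $C_o=\varphi(X_ov)$, where $X_o$ is defined like $x_o$ using the currents $X_i(z)=\sum_{r\in\Z}X_{ir}z^{-r-1}$.

\emph{Step 3: the numerator.} The bracket $[X_{ir},X_{ip}]$ depends only on $r+p$ and is antisymmetric, so it vanishes. Let $\Delta$ be the product of $\varepsilon_{kl}(z_k-z_l)$ over the unordered linked pairs. The relations show that $P=\Delta C_o$ is independent of $o$, and hence $G$-invariant. The exponents of each $z_k$ in $P$ are bounded below, as one sees by placing $k$ last. Since $P$ is homogeneous, it is a Laurent polynomial. If $o=(k,k',\dots)$, then $C_o$ belongs to the field $\C(\!(z_k)\!)(\!(z_{k'})\!)\cdots$, in which $\Delta^{-1}=\Omega_o|_{\hbar=0}$. So $C_o=P\,\Omega_o|_{\hbar=0}$.

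Finally, the $X_i(z)$ commute among themselves, so the Serre relation reads
\[
[X_i(z_{k_1}),\cdots[X_i(z_{k_m}),X_j(z_l)]\cdots]=0.
\]
Insert it in $\varphi(\cdots v)$ and clear all denominators except the $z_{k_a}-z_l$. We get $P\prod_a\delta(z_{k_a},z_l)=0$, where $\delta(z,w)=\sum_{r\in\Z}z^{-r-1}w^r$. Hence $P\in W_0$.
\end{proof}

\subsection{Quantization of correlation functions}

Let $\mathbf r=(r_k)_{k\in S}$ be a family of positive integers, called \emph{labels}. To $k$ of colour $i$ attach the open interval $\mathcal I_k=((r_k-1)d_i,\,r_kd_i)$. If $a_{ij}<0$, then by \eqref{A} either $a_{ij}=-1$ and $d_i=|a_{ji}|d_j$, or $a_{ji}=-1$ and $d_j=|a_{ij}|d_i$. In both cases, each possible interval of colour $j$ meets exactly $|a_{ij}|$ consecutive possible intervals of colour $i$.

For an unordered pair $\{k,l\}$ set
\[
\rho_{kl}=\begin{cases}
-\ell_{kl}\ell_{lk}&\text{same colour and }\mathcal I_k=\mathcal I_l,\\
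\ell_{kl}/(z_k-z_l)&\text{same colour and $\mathcal I_k$ to the left of $\mathcal I_l$},\\
\varepsilon_{kl}\ell_{kl}&\text{linked and $\mathcal I_k$ to the left of $\mathcal I_l$},
\end{cases}
\]
where ``to the left'' implies disjoint. Set $\rho_{kl}=1$ for all other pairs. For $f\in\C[z_k]_{k\in S}$ define
\begin{equation}\label{lift}
P_{\mathbf r,f}=\sum_{g\in G}g\Big(f\prod_{\{k,l\}}\rho_{kl}\Big).
\end{equation}

\begin{lemma}\label{L:lift}
$P_{\mathbf r,f}$ is a polynomial and belongs to $W_\hbar$.
\end{lemma}

\begin{proof}
The simple poles disappear under symmetrization. Consider the wheel \eqref{wheel}. The denominators do not vanish identically on it. If $\prod\rho$ does not vanish on it either, then $r_{k_1}>\dots>r_{k_m}$. Since $\mathcal I_l$ meets only $m-1$ consecutive intervals of colour $i$, either $\mathcal I_{k_m}$ is to the left of $\mathcal I_l$, or $\mathcal I_l$ is to the left of $\mathcal I_{k_1}$. Then $\ell_{k_ml}$ or $\ell_{lk_1}$ is a factor of $\prod\rho$, a contradiction. So every term of \eqref{lift} vanishes on every wheel.
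\end{proof}

\begin{proposition}\label{P:lift}
The map $W_\hbar\to W_0$ given by $\hbar\mapsto0$ is surjective.
\end{proposition}

\begin{proof}
After multiplying by a power of $\prod z_k$, it suffices to show that every polynomial $P\in W_0$ is a linear combination of the $P^0_{\mathbf r,f}=P_{\mathbf r,f}|_{\hbar=0}$.

Let $\lambda=(\lambda^i)_{i\in I}$, with $\lambda^i$ a partition of $n_i$. Divide the elements of colour $i$ into blocks whose sizes are the parts of $\lambda^i$. Let $\spec_\lambda$ be the map that sets all variables in a block $B$ equal to a new variable $y_B$. Order partitions, and then tuples of partitions, lexicographically. For the least $\lambda$, the map $\spec_\lambda$ is injective. So if $P\ne0$, there is a greatest $\lambda$ with $\spec_\lambda P\neq0$. We argue by induction on this $\lambda$.

\emph{Step 1: $\spec_\lambda P$ is divisible by}
\[
\Pi_\lambda=\prod_{\{B,C\}\text{ of the same colour}}(y_B-y_C)^{2\min(p,q)}\prod_{\substack{B,C\text{ linked}\\ i<j}}(y_B-y_C)^{pq-\min(|a_{ji}|p,\,|a_{ij}|q)} .
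\]
Here $B\neq C$ have colours $i,j$ and sizes $p,q$. Fix $B$ and $C$, and specialize all blocks except $C$.

Suppose that $i=j$ and $p\ge q$. By the maximality of $\lambda$, $P$ vanishes when one more variable $z_l$, $l\in C$, is set equal to $y_B$. Differentiate this identity in $y_B$. By symmetry, $\partial P/\partial z_l$ vanishes there too. So the specialized polynomial is divisible by $\prod_{l\in C}(z_l-y_B)^2$, which gives the exponent $2q$.

Suppose that $B,C$ are linked, and let $l\in C$. Expand $P$ in the differences $z_k-z_l$, $k\in B$. It vanishes when any $m$ of them do, so each monomial involves at least $p-|a_{ij}|$ of them. Hence the specialized polynomial vanishes to order at least $p-|a_{ij}|$ at $z_l=y_B$, for each $l\in C$. This gives the exponent $pq-|a_{ij}|q$. Exchanging $B$ and $C$ gives $pq-|a_{ji}|p$.

Thus $\spec_\lambda P\in\Pi_\lambda\Lambda$, where $\Lambda$ is the ring of polynomials in the $y_B$ that are invariant under permutations of blocks of equal colour and size.

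\emph{Step 2.} Label the elements of each block $B$ by $1,\dots,|B|$. Let $f=\prod_{i,r}f_{ir}$, where $f_{ir}$ is a symmetric polynomial in the variables of colour $i$ and label $r$. The number of these variables is the part $(\lambda^i)'_r$ of the conjugate partition.

Each term of $P^0_{\mathbf r,f}$ corresponds to a permuted labelling. It survives $\spec_\mu$ only if the labels within each block of $\mu$ are distinct. In that case the $e$ largest blocks of colour $i$ contain at most $\min(e,(\lambda^i)'_r)$ elements with label $r$. Summing over $r$ gives $\mu^i_1+\dots+\mu^i_e\le\lambda^i_1+\dots+\lambda^i_e$. Hence $\spec_\mu P^0_{\mathbf r,f}=0$ for $\mu>\lambda$.

For $\mu=\lambda$ all these bounds must be attained, so each block $B$ carries the labels $1,\dots,|B|$. Two blocks of the same colour then share $\min(p,q)$ labels. Two linked blocks have $\min(|a_{ji}|p,|a_{ij}|q)$ pairs of intervals that meet. All surviving terms are therefore equal, and
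\[
\spec_\lambda P^0_{\mathbf r,f}=c\,\Pi_\lambda\prod_{i,r}f_{ir}\big(y_B:\ B\text{ of colour }i,\ |B|\ge r\big)
\]
with $c$ a positive integer. The products of the $f_{ir}$ span a subalgebra of $\Lambda$. It contains the power sums over the blocks of colour $i$ and size at least $r$, and hence, by subtraction, over those of size exactly $r$. So it equals $\Lambda$.

We can thus subtract from $P$ a combination of the $P^0_{\mathbf r,f}$ so that the result is killed by $\spec_\mu$ for all $\mu\ge\lambda$. This completes the induction.
\end{proof}

\begin{theorem}\label{T:Yfree}
$Y_\hbar(\mfg)$ is a free $\C[\hbar]$-module.
\end{theorem}

\begin{proof}
Let $T$ be the torsion submodule of $Y^+_\beta$. It is killed by all the forms of Proposition \ref{P:pair}. By Propositions \ref{P:sep} and \ref{P:lift}, its image in $U(\mfs^+)$ is zero. So each $y\in T$ has the form $\hbar y'$, and $y'$ is again torsion. Thus $T=\hbar T$, and $T=0$ because $Y^+_\beta$ is graded in non-negative degrees. A torsion free graded $\C[\hbar]$-module that is bounded below is free. Since $Y^-$ is the opposite algebra of $Y^+$, Proposition \ref{P:tri} finishes the proof.
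\end{proof}

\section{From the twisted Yangian to the Yangian}\label{S:Phi}

Let $\mathcal Y=Y_\hbar(\mfg)\Ls$, which is torsion free by Theorem \ref{T:Yfree}. Define
\begin{align*}
H_i(u)&=\xi_i(u-s)\,\xi_{\tau i}(-u-s),\\
B_i^+(z)&=x_i^+(v)&&\text{where }z=s+v,\\
B_i^-(z)&=\kappa_i(z)\,x^-_{\tau i}(v)\,\xi_i(z-s)&&\text{where }z=-s-v,
\end{align*}
with $\kappa_i(z)=-2z/(2z+\hbar d_{i,\tau i})$. The series $H_i(u)$ is expanded in $u^{-1}$, while $\kappa_i(z)$ and $\xi_i(z-s)$ are expanded in $s^{-1}$.

In a product of currents $B^\pm$, each factor has its own variable $v_k$, and $\oint$ refers to these variables. We allow test functions in $\C[\hbar,v_1,v_2,\dots]\Ls$. Each power of $s$ then receives only finitely many contributions, so $\oint$ takes values in $\mathcal Y$ and the relations of $Y_\hbar(\mfg)$ remain valid. A linear form in $s,\hbar,v_1,v_2,\dots$ in which $s$ has nonzero coefficient is an invertible test function. Such a form may also be substituted for $u$ in \eqref{Y2}.

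We write $B_i=B_i^++B_i^-$. A test function for a product of the $B_i$ consists of one test function for each choice of signs.

\begin{theorem}\label{T:Phi}
The assignment
\[
h_i(u)\mapsto H_i(u),\qquad b_{ir}\mapsto B_{ir}=\oint z^rB_i(z)
\]
extends to a homomorphism of $\C[\hbar]$-algebras $\Phi:Y^\imath_\hbar(\mfg)\to\mathcal Y$.
\end{theorem}

We will take residues of $H_j(w)$ term by term in its expansion
\[
H_j(w)=\sum_{p,q\ge0}c_{pq}(w-s)^{-p}(-w-s)^{-q},\qquad c_{pq}\in Y^0.
\]
The resulting sums converge in the $s^{-1}$-adic topology. For a polynomial $f$, the residue theorem applied to each term gives
\begin{equation}\label{res}
\big(\Res_{w=s}+\Res_{w=-s}\big)f(w)H_j(w)=\text{the coefficient of $w^{-1}$ in $f(w)H_j(w)$ at }w=\infty .
\end{equation}

\begin{lemma}\label{L:local}
Let $\epsilon,\epsilon'$ be signs and set
\[
Q(z,w)=(z-w-\hbar d_{ij})B_i^\epsilon(z)B_j^{\epsilon'}(w)-(z-w+\hbar d_{ij})B_j^{\epsilon'}(w)B_i^\epsilon(z).
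\]
Then, for every test function $F$,
\begin{equation}\label{local}
\oint FQ=-\frac2\hbar\,\delta_{\tau i,j}\,\delta_{\epsilon,-\epsilon'}\Res_{w=\epsilon's}wF(-w,w)H_j(w).
\end{equation}
Moreover, $\Ser(B_i^\epsilon,B_j^\epsilon)\doteq0$ for $i\neq j$.
\end{lemma}

\begin{proof}
If all signs are $+$, these are the relations \eqref{Y3} and \eqref{Y4}. If all signs are $-$, move the factors $\xi$ to the right using \eqref{Y2}. Each pair of currents $B_i^-(z),B_j^-(w)$ contributes the factor $g_{i,\tau j}(z+w)^{-1}$, which does not depend on their order. What remains is \eqref{Y3} or \eqref{Y4} for the $x^-$.

Let $(\epsilon,\epsilon')=(-,+)$, with $z=-s-v$ and $w=s+v'$. Moving $\xi_i(z-s)$ across $x_j^+(v')$ produces $g_{ij}(z-w)$, so
\[
Q\doteq-(z-w+\hbar d_{ij})\,\kappa_i(z)\,[x_j^+(v'),x_{\tau i}^-(v)]\,\xi_i(z-s).
\]
By \eqref{Y1} the bracket vanishes unless $j=\tau i$. In that case it sets $v=v'$, that is $z=-w$, and contributes $\xi_j(w-s)/\hbar$. The scalar factor becomes $2z=-2w$, which proves \eqref{local}.

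The case $(+,-)$ follows from this one. Indeed, $Q$ is unchanged when $(i,z,\epsilon)$ and $(j,w,\epsilon')$ are exchanged, $H_{\tau j}(-w)=H_j(w)$, and $\Res_{z=s}E(z)=-\Res_{w=-s}E(-w)$ for any $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Phi}]
The relations \eqref{T1} are clear. The relation \eqref{T2} holds for $B_j^+$ and $B_j^-$ separately, by \eqref{Y2} and the identity $g_{ij}(-u)=g_{ij}(u)^{-1}$.

\smallskip
\emph{The relations \eqref{T3} and \eqref{T4}.} Sum \eqref{local} over all signs, with $F=z^rw^p$, and apply \eqref{res}. This gives \eqref{T3}. If $a_{ij}=0$, currents of equal sign commute by Lemma \ref{L:local}. For opposite signs $z-w$ is invertible, and \eqref{local} with $F=z^rw^p/(z-w)$ gives \eqref{T4}.

\smallskip
\emph{The relations \eqref{T5} and \eqref{T6}.} Here $j\notin\{i,\tau i\}$. Given polynomials $(f_k)_{k\in I}$ with $f_{\tau k}(z)=-f_k(-z)$, the derivation $D=\sum_kD_{k,f_k(s+v)}$ of $\mathcal Y$ satisfies
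\[
DB_k^\pm(z)\doteq f_k(z)B_k^\pm(z).
\]
First take $f_k=\lambda_kz$, where $\lambda_i=\lambda_{\tau i}=1$, $\lambda_j=\lambda_{\tau j}=-m$ and the other $\lambda_k$ are zero. We apply Lemma \ref{L:serre} with $e_r=B_{ir}$, $y_r=B_{jr}$ and $t=\hbar d_i$. If $\tau i\ne i$, then \eqref{T3} gives $\theta=0$, and we take $\nu=0$. If $\tau i=i$, then \eqref{T3} gives $\theta=\Phi(h_{i1})$ and \eqref{T2} gives $[\theta,B_{kr}]=4d_{ik}B_{k,r+1}$, so we take $\nu=\sqrt{-d_i}$. In both cases $\sigma=\chi(\ad B_{i0})(B_{j0})$ satisfies $D\sigma=0$.

Grade $Y_\hbar(\mfg)$ by placing $x_{kr}^\pm$ in degree $\pm\lambda_k$ and $Y^0$ in degree $0$. On series with coefficients of degree $e$, $D$ acts as $es+D'$, where $D'$ acts on each coefficient separately. For $e\neq0$ this operator is injective, as one sees from the leading power of $s$. Hence $\sigma$ equals its component of degree $0$.

Now $B_k^\pm$ has degree $\pm\lambda_k$. A product of one $B_j^\pm$ and at most $m$ currents $B_i^\pm$ has degree $0$ only if there are exactly $m$ of the latter and all signs agree. So $\sigma=0$ by the last assertion of Lemma \ref{L:local}. This is \eqref{T6} when $\tau i=i$. When $\tau i\ne i$, it is \eqref{T5} for the test function $1$. In that case $f_i$ may be any polynomial. The derivations $D$ can therefore multiply the test function by any power sum in $z_1,\dots,z_m$, or by $w$, and \eqref{T5} follows.

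\smallskip
\emph{The relation \eqref{T7}.} Let $j=\tau i$, $a_{ij}=-1$ and $t=\hbar d_i$. Abbreviate $B_i(z_1)$, $B_i(z_2)$, $B_j(w)$ to $\mathbf 1,\mathbf 2,\mathbf w$. We must compute
\[
K=\oint(\mathbf{12w}-2\,\mathbf{1w2}+\mathbf{w12}).
\]
The terms with three equal signs contribute zero by Lemma \ref{L:local}. For the other choices of signs, $L=z_1+z_2-2w$ is invertible. Let $F=1/L$ for these choices and $F=0$ for equal signs. Then $F$ is symmetric in $z_1,z_2$, and we may insert the factor $FL$ in $K$.

Since $\tau i\ne i$, \eqref{local} shows that $(z_1-z_2-t)\mathbf{12}$ vanishes against symmetric test functions. Let $Q$ be as in Lemma \ref{L:local}, summed over signs. Against $F$ we obtain
\begin{align*}
L\,\mathbf{12w}&=2(z_2-w+\tfrac t2)\,\mathbf{12w}=2(z_2-w-\tfrac t2)\,\mathbf{1w2}+2B_i(z_1)Q(z_2,w),\\
L\,\mathbf{w12}&=2(z_1-w-\tfrac t2)\,\mathbf{w12}=2(z_1-w+\tfrac t2)\,\mathbf{1w2}-2Q(z_1,w)B_i(z_2).
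\end{align*}
The terms $\mathbf{1w2}$ cancel in $K$, and \eqref{local} gives
\[
K=-\frac4\hbar\oint\big(\Res_{w=s}+\Res_{w=-s}\big)\frac{w}{z-3w}\,[B_i(z),H_j(w)].
\]
Apply the residue theorem in $w$ term by term. The pole $w=z/3$ contributes a multiple of $[B_i(z),H_j(z/3)]$, which is defined because $\pm z/3-s$ are invertible. This bracket vanishes by \eqref{Y2}, since
\[
g_{ij}\big(-\tfrac{2z}3\big)\,g_{ii}\big(-\tfrac{4z}3\big)=\frac{4z+3t}{4z-3t}\cdot\frac{4z-3t}{4z+3t}=1.
\]
Only the coefficient of $w^{-1}$ at infinity remains. Hence $K=\frac43[B_{i0},\Phi(h_{j0})]$, and this equals $4d_iB_{i0}$ by \eqref{T2}.
\end{proof}

\section{The Poincar\'e-Birkhoff-Witt Theorem}\label{S:PBW}

\subsection{The Lie algebra $\mfk$}

Modulo $\hbar$, the images of the generators under $\Phi$ lie in $\mfs[s]$. Setting $s=0$, we obtain a homomorphism of Lie algebras
\[
\phi:\mfk\to\mfs^\omega,\qquad b_{ir}\mapsto X^+_{ir}+\omega(X^+_{ir}),\quad h_{ir}\mapsto\Xi_{ir}+\omega(\Xi_{ir}).
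\]

\begin{proposition}\label{P:class}
The homomorphism $\phi$ is an isomorphism.
\end{proposition}

\begin{proof}
We use a filtration argument, as in \cite[\S2]{LWZ2}. In $\mfk$, the relation \eqref{T2} reads
\begin{equation}\label{hb}
[h_{ir},b_{jp}]=2\big(d_{ij}-(-1)^rd_{\tau i,j}\big)b_{j,r+p}.
\end{equation}
Let $\mfk_n$ be spanned by the $h_{ir}$ and the iterated brackets of at most $n$ elements $b_{ir}$. By \eqref{hb}, this is a filtration of the Lie algebra $\mfk$.

We claim that the classes $\bar b_{ir}\in\mfk_1/\mfk_0$ satisfy the relations of $\mfs^+$ in $\gr\mfk$. This is immediate from \eqref{T3}--\eqref{T5}, except for the Serre relations with $a_{ij}<0$ and $\tau i\in\{i,j\}$. By the quadratic relations, the $\bar b_{ir}$ commute for fixed $i$, and $[\bar b_{ir_1},\cdots[\bar b_{ir_m},\bar b_{jp}]\cdots]$ depends only on $e=r_1+\dots+r_m+p$. Call it $\sigma_e$. We have $\sigma_0=0$ by \eqref{T6} or \eqref{T7}. By \eqref{hb}, $[h_{i1},\sigma_e]$ equals $2d_i(m+1)\sigma_{e+1}$ if $\tau i=i$, and $3d_i\sigma_{e+1}$ if $\tau i=j$. So all $\sigma_e$ vanish, which proves the claim.

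Let $\mfs^+_n$ be the part of $\mfs^+$ whose weights have height $n\ge1$. We have obtained surjections $\mfs^+_n\to\mfk_n/\mfk_{n-1}$. By Proposition \ref{P:tri},
\[
\mfs^\omega=(\mfs^0)^\omega\oplus\{x+\omega(x):x\in\mfs^+\}.
\]
Filter $\mfs^\omega$ by the absolute value of the height. Its $n$-th quotient is $\mfs_n^+$, and $\phi$ preserves the filtrations. The composite $\mfs^+_n\to\mfk_n/\mfk_{n-1}\to\mfs^+_n$ is the identity, so both maps are bijective. By \eqref{T1}, $\phi$ also maps $\mfk_0$ bijectively onto $(\mfs^0)^\omega$.
\end{proof}

\subsection{Statement and proof of the main result}

\begin{theorem}\label{T:PBW}
Let $\mfg$ be a symmetrizable Kac-Moody algebra satisfying \eqref{A}, and let $\tau$ be any diagram involution as in Section \ref{S:def}.
\begin{enumerate}
\item The homomorphism $\Phi:Y_\hbar^\imath(\mfg)\to Y_\hbar(\mfg)\Ls$ is injective.
\item $Y^\imath_\hbar(\mfg)$ is a free $\C[\hbar]$-module, and $Y^\imath_\hbar(\mfg)/(\hbar)\cong U(\mfs^\omega)$.
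\item $\gr Y^\imath(\mfg)\cong U(\mfs^\omega)$. If an ordered homogeneous basis of $\mfs^\omega$ is lifted to homogeneous elements of $Y_\hbar^\imath(\mfg)$, then the ordered monomials in the lifts form a $\C[\hbar]$-basis of $Y_\hbar^\imath(\mfg)$ and a $\C$-basis of $Y^\imath(\mfg)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The reduction of $\Phi$ modulo $\hbar$ is a map $U(\mfk)\to U(\mfs)[s]$. At $s=0$ it is $U(\phi)$, which is injective by Proposition \ref{P:class}. So each $y\in\ker\Phi$ has the form $\hbar y'$. Since $\mathcal Y$ is torsion free, $y'\in\ker\Phi$. Hence $\ker\Phi\subset\bigcap_n\hbar^nY^\imath_\hbar(\mfg)$, and this intersection is zero because of the grading. This proves (1).

It follows that $Y^\imath_\hbar(\mfg)$ is torsion free. Its quotient by $\hbar$ is $U(\mfk)\cong U(\mfs^\omega)$, in which the ordered monomials form a basis. They span $Y^\imath_\hbar(\mfg)$ by induction on the degree. They are independent, since a nontrivial relation could be divided by a power of $\hbar$ and then reduced modulo $\hbar$. This proves (2). Setting $\hbar=1$, the monomials of degree at most $n$ form a basis of the $n$-th term of the filtration of $Y^\imath(\mfg)$, which proves (3).
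\end{proof}

\begin{corollary}
The algebra $Y^\imath(\mfg)$ is a domain. If $\mfg_J$ corresponds to a $\tau$-stable subset $J\subset I$, the natural map $Y^\imath(\mfg_J)\to Y^\imath(\mfg)$ is injective.
\end{corollary}

\begin{proof}
Both properties can be checked on associated graded algebras. An enveloping algebra is a domain. Sending $X^\pm_{ir}$ to zero for $i\notin J$ gives a left inverse of $\mfs_J^\pm\to\mfs^\pm$. So $\mfs_J\to\mfs$ is injective by Proposition \ref{P:tri}.
\end{proof}

\section{A vertex representation}\label{S:vertex}

In this section $\mfg$ is simply laced, $d_i=1$, $\tau=\mathrm{id}$ and $\hbar=1$. We deform the twisted vertex operators of Lepowsky and Wilson \cite{LW} and of \cite{FLM}.

Let $\mathcal F=\C[p_{in}]$, where $i\in I$ and $n$ runs over the odd positive integers. Let $T$ be any module over the algebra with generators $\gamma_i$ and relations $\gamma_i^2=-1$ and $\gamma_i\gamma_j=(-1)^{a_{ij}}\gamma_j\gamma_i$. Set $\Gamma_i(u)=\exp\big(-2\sum_np_{in}u^{-n}/n\big)$, and let $U_j(z)$ be the substitution
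\[
p_{jn}\mapsto p_{jn}+(z+\tfrac12)^n+(z-\tfrac12)^n,\qquad p_{in}\mapsto p_{in}+a_{ij}z^n\quad(i\ne j).
\]
Then $\Gamma_i(u)\Gamma_i(-u)=1$ and $U_j(z)U_j(-z)=1$. Define series of operators on $\mathcal F\otimes T$, expanded at infinity, by
\[
\mathbf B_i(z)=\frac1{2z}\,\Gamma_i(z-\tfrac12)U_i(z)\otimes\gamma_i,\qquad
\mathbf H_i(u)=\Big(1-\frac1{4u^2}\Big)\Gamma_i(u-\tfrac12)\Gamma_i(-u-\tfrac12).
\]

\begin{theorem}\label{T:vertex}
The assignment $b_{ir}\mapsto\oint z^r\mathbf B_i(z)$, $h_i(u)\mapsto\mathbf H_i(u)$ defines a representation of $Y^\imath(\mfg)$ on $\mathcal F\otimes T$.
\end{theorem}

\begin{proof}
Adding $a^n$ to every $p_{in}$ multiplies $\Gamma_i(u)$ by $(u-a)/(u+a)$. Hence $U_i(z)\Gamma_j(w-\frac12)=\psi_{ij}(z,w)\Gamma_j(w-\frac12)U_i(z)$, where
\[
\psi_{ii}(z,w)=\frac{(w-z)(w-z-1)}{(w+z)(w+z-1)},\qquad
\psi_{ij}(z,w)=\Big(\frac{w+z-\frac12}{w-z-\frac12}\Big)^{-a_{ij}}\quad(i\ne j).
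\]
The series $\mathbf H_i(u)$ are even and commute, which gives \eqref{T1}. The relation \eqref{T2} follows from the identity $\psi_{ij}(w,u)\psi_{ij}(w,-u)g_{ij}(u-w)g_{ij}(-u-w)=1$.

A product of currents $\mathbf B$ equals a product of factors $\psi$ times the normally ordered product, in which all $U$ stand to the right. The matrix coefficients of the latter are rational functions, with poles only where a variable equals $0$ or $\frac12$. So $\oint$ is an integral over large circles whose radii increase from left to right. Let $N(z,w)$ be the normally ordered product of $\mathbf B_i(z)$ and $\mathbf B_i(w)$. Then
\begin{equation}\label{N}
N(z,-z)=\frac{\mathbf H_i(z)}{4z^2-1},\qquad N(z,1-z)=-\frac{U_i(z)U_i(1-z)}{4z(1-z)}.
\end{equation}

\emph{The relations \eqref{T3} and \eqref{T4}.} If $a_{ij}=0$, the currents commute. If $a_{ij}=-1$, then $(z-w+\frac12)\psi_{ij}(z,w)=-(z-w-\frac12)\psi_{ij}(w,z)$ is a polynomial and $\gamma_i,\gamma_j$ anticommute, which gives \eqref{T3}. If $i=j$, then $(z-w-1)\psi_{ii}(z,w)$ and $(z-w+1)\psi_{ii}(w,z)$ are the same rational function $K$. The two orders of integration differ by the residues of $KN$ at $w=-z$ and $w=1-z$. By \eqref{N}, the first is $-2z\mathbf H_i(z)$. The second is polynomial in $z$ and contributes nothing. This gives \eqref{T3}.

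\emph{The relation \eqref{T6}.} Let $a_{ij}=-1$. Let $M$ be the normally ordered product of $\mathbf B_i(z_1),\mathbf B_i(z_2),\mathbf B_j(w)$, multiplied by $(w+z_1-\frac12)(w+z_2-\frac12)$. Put $u_a=w-z_a$. The image of $[b_{i0},[b_{i0},b_{j0}]]$ is the integral of
\[
\psi_{ii}(z_1,z_2)\,M\Big(\frac1{(u_1-\frac12)(u_2-\frac12)}-\frac2{(u_1-\frac12)(u_2+\frac12)}+\frac1{(u_1+\frac12)(u_2+\frac12)}\Big),
\]
where the circle for $w$ is outermost in the first term, in the middle in the second, and innermost in the third. Move it to the outermost position in every term. Put $y=z_2-z_1$, $E=(z_1+z_2)(z_1+z_2-1)$ and $M_a=M|_{w=z_a-1/2}$. We obtain the integral of $A+A'$ over $|z_1|\ll|z_2|$, where
\[
A=\oint_w\frac{y(y^2-1)\,M}{E\,(u_1^2-\frac14)(u_2^2-\frac14)},\qquad A'=\frac{(y-1)M_1+(y+1)M_2}{E}.
\]
Both are antisymmetric in $z_1,z_2$. So the integral is half the integral over $z=z_1$ of the residues at $z_2=1-z$ and $z_2=-z$.

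At $z_2=1-z$, both $M_1$ and $M_2$ vanish. By \eqref{N}, the residue of $A$ there is regular inside the circle for $z$. So this pole contributes nothing. At $z_2=-z$, \eqref{N} shows that $A$ contributes
\[
\oint_w\oint_z\frac{z\,\mathbf H_i(z)}{(w+\frac12)^2-z^2}\,\mathbf B_j(w)=\oint\big(\mathbf H_i(w+\tfrac12)-1\big)\mathbf B_j(w),
\]
and that $A'$ contributes
\[
\frac12\oint\mathbf H_i(z)\big(\mathbf B_j(-z-\tfrac12)-\mathbf B_j(z-\tfrac12)\big)=-\oint\mathbf H_i(w+\tfrac12)\mathbf B_j(w).
\]
The sum is $-\oint\mathbf B_j(w)$, as \eqref{T6} requires.
\end{proof}

\end{document}
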